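\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{prb}{Extremal Problem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\bs}[1]{{\boldsymbol #1}}
\newcommand{\bb}[1]{{\mathbf #1}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\dv}{\nabla\cdot}
\DeclareMathOperator{\Har}{Har}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
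\setlist[enumerate]{label={\rm(\alph*)}}

\title[Silent measures on closed surfaces]{Silent measures on closed surfaces and sparse recovery for inverse potential problems in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vector measure on a solid body, or on a closed surface, may generate no field outside without being divergence-free. We show that, on a smooth boundary, such a silent measure still agrees with a divergence-free one on every set of $\sigma$-finite length and on every set of Assouad dimension less than $2$. For sets of the second kind a Lipschitz boundary is enough. We deduce that, for a set $E$ of either kind in a smooth body, total variation minimization recovers all magnetizations carried by $E$ if and only if $E$ lies on the boundary and is purely $1$-unrectifiable. Recovery of purely unrectifiable sources was previously known on slender samples, which exclude volumes and closed surfaces. In contrast with the slender case, some restriction on size is necessary, and $\sigma$-finite length is optimal among Hausdorff measures: on every smooth closed surface, and for every gauge $\omega(r)=o(r)$, recovery fails on some compact purely $1$-unrectifiable set of zero $\HH^\omega$-measure. We also obtain a Rudin--Carleson theorem for harmonic gradients, and uniqueness of the regularized solution on smooth bodies that are convex or not real analytic.
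\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the structure of $\R^3$-valued measures on a solid body that generate no field outside it. The motivation is to decide which magnetizations can be recovered from exterior measurements by minimizing their total variation.

Baratchart, Villalobos Guill\'en, Hardin, Northington and Saff \cite{BVHNS} found that pure $1$-unrectifiability of the support plays, in this problem, the part that sparsity plays in compressed sensing. Baratchart, Villalobos Guill\'en and Hardin \cite{BVH} replaced the support by a carrier, refined the result for planar samples, and proved that the regularized problem has a unique solution there. Uniqueness was recently extended to all compact slender samples in \cite{BHV}. Slenderness, which for a compact set means zero volume and connected complement, is essential to these arguments. It forces a silent measure to be divergence-free, and then Smirnov's theorem \cite{Smi} decomposes the measure into curves. But it excludes a thick piece of rock, the surface of the Earth and the surface of the brain. Closed surfaces and sets of positive volume are explicitly left open in \cite[Section 1.2]{BVHNS}, and the restriction is stressed again in \cite[Section 1.1]{BVH}.

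We treat these two cases. Silent measures are now the annihilators of harmonic gradients, so what is needed is a three-dimensional substitute for the F.~and M.~Riesz theorem. We prove that a silent measure coincides with a divergence-free one on sufficiently small subsets of the boundary (Theorems \ref{thm:assouad} and \ref{thm:structure}). Among such subsets of a smooth body, we then characterize those on which recovery always succeeds (Theorem \ref{thm:main}). One might expect the smallness assumption to be superfluous, as it is on slender sets. It is not. Every smooth closed surface carries a magnetization, with purely $1$-unrectifiable support of Hausdorff dimension $1$, whose exterior field is also generated by a magnetization of arbitrarily smaller norm (Theorem \ref{thm:counter}).

Annihilators of harmonic gradients were studied by Gustafsson and Khavinson \cite{GK}, who describe the smooth ones; see also Malinnikova \cite{Mal}. Roginskaya and Wojciechowski \cite{RW} bound the dimension of vector measures under translation invariant constraints of F.~and M.~Riesz type. The idea of testing on projections and then invoking the Besicovitch--Federer theorem, which we use in Section \ref{sec:length}, appears for constant coefficient differential constraints in \cite{ADHR}. On a surface our condition on Assouad dimension amounts to porosity, which governs free interpolation by analytic H\"older functions in the disc \cite{Dyn}. Uniqueness results of a different nature, for piecewise constant magnetizations in a volume, are given in \cite{BGKM}.

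\subsection{Background and overview of results}

We call \emph{sample} a compact set $S\subset\R^3$ with connected complement. A \emph{magnetization} on $S$ is an element $\bmu$ of the space $\M(S)^3$ of finite $\R^3$-valued Borel measures on $S$. Its potential is the locally integrable function
\begin{equation}\label{eq:Phi}
\Phi(\bmu)(x):=\int\bb k(x-y)\cdot d\bmu(y),\qquad \bb k(x):=\frac{x}{4\pi|x|^3}.
\end{equation}
It satisfies $\Delta\Phi(\bmu)=\dv\bmu$, and in suitable units the field off $S$ is $-\nabla\Phi(\bmu)$. Following \cite{BVH}, we say that $\bmu$ is \emph{silent} if this field vanishes off $S$, and that two magnetizations are \emph{equivalent} if their difference is silent. Let $M_S(\bmu)$ be the infimum of the total variation norms of the magnetizations equivalent to $\bmu$.

\begin{prb}
For $\bmu_0\in\M(S)^3$, minimize $\|\bmu\|_{TV}$ over all $\bmu$ equivalent to $\bmu_0$.
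\end{prb}

If $\bmu_0$ is a solution it is called \emph{$TV$-minimal}, and if it is the only one it is called \emph{strictly $TV$-minimal}. A closed surface observed from outside fits in this framework as the boundary of the body $S$ that it encloses. Requiring $\bmu$ to be supported on $\partial S$ does not change the minimum (Lemma \ref{lem:dual}).

In practice one measures a single component of the field on a compact set $Q$ disjoint from $S$. Given a unit vector $v$ and a finite positive measure $\rho$ on $Q$, let $A\bmu\in L^2(Q,\rho)$ be the restriction of $-v\cdot\nabla\Phi(\bmu)$ to $Q$. The operator $A$ is \emph{$S$-sufficient} if its kernel consists of the silent magnetizations.

\begin{prb}
For $f\in L^2(Q,\rho)$ and $\lambda>0$, minimize $\|f-A\bmu\|^2_{L^2(Q,\rho)}+\lambda\|\bmu\|_{TV}$ over $\bmu\in\M(S)^3$.
\end{prb}

We need some geometric terms. A set $E$ has \emph{Assouad dimension less than $2$}, written $\dim_AE<2$, if there are $s<2$ and $C$ such that, for $0<r<R$, the part of $E$ in any ball of radius $R$ can be covered by $C(R/r)^s$ balls of radius $r$. This property passes to subsets and closures. It holds for Ahlfors regular sets of dimension less than $2$ and for porous subsets of compact Lipschitz surfaces \cite{Luu}. We call a set \emph{small} if it is a countable union of Borel sets, each having finite $\HH^1$-measure or Assouad dimension less than $2$.

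A point $x\in S$ is a \emph{corkscrew point} if there is $c\in(0,1]$ such that
\begin{equation}\label{eq:cork}
\B(x,r)\setminus S\ \text{ contains an open ball of radius $cr$, for every } r>0.
\end{equation}
Only small $r$ matter here, and every boundary point of a Lipschitz body is a corkscrew point. We let $\Sigma$ be the set of points of $\partial S$ near which $S$ is the closed region on one side of a $C^\infty$ surface. The sample is \emph{smooth} if $\Sigma=\partial S$. It is \emph{piecewise smooth} if $\partial S$ consists of corkscrew points and $\partial S\setminus\Sigma$ is a countable union of sets of Assouad dimension less than $2$. Boxes and cylinders are examples.

Our main results on Extremal Problem 1 are the following; see Theorems \ref{thm:counter} and \ref{thm:main}.
\begin{enumerate}
\item \emph{Let $S$ be smooth and $E\subset S$ be small. All magnetizations carried by $E$ are strictly $TV$-minimal if and only if $E$ is a purely $1$-unrectifiable subset of $\partial S$.} The ``if'' part holds for piecewise smooth $S$.
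\item \emph{On any sample, a magnetization is strictly $TV$-minimal if it is carried by a purely $1$-unrectifiable set of corkscrew points of Assouad dimension less than $2$,} or by countably many such sets.
\item \emph{Let $\Sigma\neq\emptyset$, let $\omega(r)=o(r)$ be a gauge and let $\varepsilon>0$. There is $\bmu$ with $\|\bmu\|_{TV}=1$ and $M_S(\bmu)<\varepsilon$, whose support is a purely $1$-unrectifiable subset of $\Sigma$ of zero $\HH^\omega$-measure.}
\end{enumerate}
In cases (a) and (b), the solutions to Extremal Problem 2 recover the magnetization in the zero noise limit (Corollary \ref{cor:cons}). We also show that this problem has exactly one solution on a smooth body that is convex or not real analytic (Theorem \ref{thm:unique}).

Three questions remain open. We have no geometric criterion for recovery on sets that are not small. We do not treat general sets of finite length on a boundary that is merely Lipschitz. And we do not decide uniqueness in Extremal Problem 2 for all nonconvex analytic bodies.

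Section \ref{sec:assouad} deals with Assouad dimension, Section \ref{sec:length} with finite length, and Section \ref{sec:counter} with the construction behind (c). The applications are in Section \ref{sec:appl}. Two elementary lemmas are deferred to the Appendix.

\subsection{Notation}

We write $\B(x,r)$ for the open ball, $\chi_E$ for a characteristic function, $|\bmu|$ for the total variation measure and $\bmu\res E$ for the restriction of $\bmu$ to $E$. The measure $\bmu$ is \emph{carried} by $E$ if $\bmu=\bmu\res E$. Integrable functions are identified with absolutely continuous measures. The dot and cross products are extended bilinearly to $\mathbb C^3$. The outer unit normal on $\Sigma$ is $\bb n$, and $\Har(S)$ is the space of real functions harmonic in some neighborhood of $S$. A \emph{gauge} is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$, and $\HH^\omega$ is the associated Hausdorff measure.

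A set is \emph{purely $1$-unrectifiable} if it meets every rectifiable curve in a set of zero $\HH^1$-measure. It is enough to test compact embedded $C^1$ arcs \cite[Chapter 15]{Mat}. A \emph{solenoid} is a finite divergence-free measure on $\R^3$. By \cite[Theorem A]{Smi}, the total variation measure of a solenoid is an integral of arclength measures on rectifiable curves; see \cite[Section 2.2]{BVH}. Hence
\begin{equation}\label{eq:smirnov}
|\bs\alpha|(E)=0\quad\text{for every solenoid $\bs\alpha$ and every purely $1$-unrectifiable Borel set $E$.}
\end{equation}

\section{Silent measures on sets of Assouad dimension less than 2}\label{sec:assouad}

\subsection{Duality}
Let $\bnu$ be silent. Then $\Phi(\bnu)$ is constant off $S$ and tends to $0$ at infinity, so it vanishes off $S$. If $u$ is smooth near $S$, we multiply it by a cutoff equal to $1$ near $S$ and use $\Delta\Phi(\bnu)=\dv\bnu$ to get
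\begin{equation}\label{eq:green}
\int\nabla u\cdot d\bnu=-\int_S\Phi(\bnu)\,\Delta u\,dx.
\end{equation}
Thus $\bnu$ annihilates $\nabla h$ for all $h\in\Har(S)$. The converse holds too, since $\bb k(x-\cdot)$ is such a gradient when $x\notin S$.

\begin{lemma}\label{lem:dual}
For every $\bmu\in\M(S)^3$,
\[
M_S(\bmu)=\sup\Big\{\int\nabla h\cdot d\bmu:\ h\in\Har(S),\ |\nabla h|\le1\text{ on }S\Big\},
\]
and $\bmu$ is equivalent to a magnetization of norm $M_S(\bmu)$ supported on $\partial S$.
\end{lemma}

\begin{proof}
The integrals depend only on the equivalence class of $\bmu$, so the supremum is at most $M_S(\bmu)$. Since $|\nabla h|$ is subharmonic, it has the same maximum on $S$ and on $\partial S$. The supremum is therefore the norm of a linear form on a subspace of $C(\partial S)^3$. The Hahn--Banach theorem represents this form by a measure on $\partial S$ with the same norm, and this measure is equivalent to $\bmu$.
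\end{proof}

\subsection{A Hardy inequality for silent potentials}
Let us call a nonempty compact set $E\subset S$ \emph{admissible} if $\dim_AE<2$ and \eqref{eq:cork} holds at all $x\in E$ with the same $c$. Such a set has zero volume. We fix one and put $d(x):=\dist(x,E)$. Constants in this subsection depend only on $c$ and on the two constants in the condition $\dim_AE<2$.

\begin{lemma}\label{lem:path}
There is $\delta\in(0,1/2]$ such that every $x\notin E$ can be joined to a point $z$ with $\B(z,\delta d(x))\cap S=\emptyset$, by a path of length at most $3d(x)$ on which $d\ge\delta d(x)$.
\end{lemma}

\begin{proof}
By scaling we may assume $d(x)=1$. Applying \eqref{eq:cork} at a point of $E$ nearest to $x$, we find a ball $\B(z_0,c)$ disjoint from $S$ with $|z_0-x|\le2$. Consider the segments $[x+w,z_0+w]$, where $w$ ranges over a disc of center $0$ and radius $c/2$ orthogonal to $z_0-x$. For $\delta\le c/2$, cover $E\cap\B(x,3)$ with $C\delta^{-s}$ balls of radius $\delta$. The $w$ whose segment comes closer than $\delta$ to $E$ lie in $C\delta^{-s}$ discs of radius $2\delta$. As $s<2$, these discs have total area less than $\pi c^2/4$ if $\delta$ is small. Choose $w$ outside them and follow the broken line from $x$ through $x+w$ to $z:=z_0+w$.
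\end{proof}

A silent measure supported on $E$ has zero potential, by analytic continuation. The next result is a quantitative form of this fact, in which the mass on $E$ itself does not appear.

\begin{prop}\label{prop:hardy}
If $\bnu\in\M(S)^3$ is silent, then
\[
\int_{\R^3}\frac{|\Phi(\bnu)(x)|}{d(x)}\,dx\le C\,|\bnu|(S\setminus E).
\]
\end{prop}

\begin{proof}
Write $\Phi=\Phi(\bnu)$; it is integrable since it vanishes off $S$. Fix $x\notin E$, and put $r:=\delta d(x)/6$ and
\[
W=W(x):=\{y\in\B(x,4d(x)):\ d(y)>\delta d(x)/2\}.
\]
Choose points $x=x_0,x_1,\dots,x_n=z$ on the path of Lemma \ref{lem:path}, with $n=\lceil18/\delta\rceil$ and $|x_{i+1}-x_i|\le r$. Then $\B(x_i,3r)\subset W$ and $\B(x_i,r)\subset\B(x_{i+1},2r)$. Apply Lemma \ref{lem:three} at $x_1,\dots,x_n$ in turn, each time with a parameter that is small compared with the constants produced before. This shows that for each $\varepsilon\in(0,1)$ there is $C_\varepsilon$, independent of $x$, such that
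\[
\int_{\B(x,r)}|H|\le\varepsilon\int_{W}|H|+C_\varepsilon\int_{\B(z,r)}|H|\qquad\text{for all $H$ harmonic in $W$.}
\]
We take $H=\Phi-\Phi(\bnu\res W)$. The integral of $|\bb k|$ over any ball of radius $R$ is at most $R$, so $\int_W|\Phi(\bnu\res W)|\le4d(x)|\bnu|(W)$. Since $\Phi=0$ on $\B(z,r)$, we obtain, with a new $C_\varepsilon$,
\begin{equation}\label{eq:local}
\int_{\B(x,\delta d(x)/6)}|\Phi|\le\varepsilon\int_{W(x)}|\Phi|+C_\varepsilon\,d(x)\,|\bnu|(W(x)).
\end{equation}

Let $t>0$ and $I_t:=\int|\Phi|/(d+t)<\infty$. Multiply \eqref{eq:local} by $d(x)^{-3}(d(x)+t)^{-1}$, integrate over $x\notin E$ and exchange the integrals. If $|x-y|<\delta d(y)/12$, then $d(y)/2<d(x)<2d(y)$ and $y\in\B(x,\delta d(x)/6)$. Hence the left side is at least a fixed positive multiple of $I_t$. If $y\in W(x)$, then $y\notin E$, $d(x)>d(y)/5$ and $|x-y|<8d(y)/\delta$. This bounds the right side, and we get
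\[
I_t\le C_1\varepsilon I_t+C_1C_\varepsilon|\bnu|(S\setminus E),
\]
where $C_1$ depends on $\delta$ only. Choose $\varepsilon$ with $C_1\varepsilon\le1/2$ and let $t\to0$.
\end{proof}

\begin{theorem}\label{thm:assouad}
Let $S$ be any sample and $E\subset S$ be admissible. For every silent $\bnu$ there is $\bb g\in L^1(\R^3)^3$ such that
\[
\dv(\bnu\res E+\bb g)=0,\qquad\|\bb g\|_{L^1}\le C\,|\bnu|(S\setminus E).
\]
\end{theorem}

\begin{proof}
Put $m:=|\bnu|(S\setminus E)$. Fix a smooth radial probability density supported in $\B(0,1)$, and for $y\notin E$ let $\zeta_y$ be the probability density on $\B(y,d(y)/2)$ obtained from it by translation and dilation. On that ball $d(y)/2\le d\le3d(y)/2$. The field
\[
\bb g_1(x):=\int_{S\setminus E}\zeta_y(x)\,d\bnu(y)
\]
is therefore smooth off $E$, and satisfies $\|\bb g_1\|_{L^1}\le m$ and $\int_{\R^3\setminus E} d\,|\dv\bb g_1|\le Cm$.

Let $\Psi:=\Phi(\bnu\res E+\bb g_1)$. By Newton's theorem, $\bb k*\zeta_y(x)$ equals $\bb k(x-y)$ times the mass of $\zeta_y$ in $\B(y,|x-y|)$. Thus $\bb k*\zeta_y-\bb k(\cdot-y)$ vanishes off $\B(y,d(y)/2)$ and has $L^1$-norm at most $d(y)/2$. It follows that $\int|\Psi-\Phi(\bnu)|/d\le m$. So $\Psi$ has compact support and, by Proposition \ref{prop:hardy},
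\begin{equation}\label{eq:Psi}
\int|\Psi|/d\le Cm.
\end{equation}
Off $E$ the function $\Psi$ is smooth and $\Delta\Psi=\dv\bb g_1$. Sum the standard interior estimate
\[
\int_{\B(x,r)}|\nabla\Psi|\le C\int_{\B(x,2r)}\big(r^{-1}|\Psi|+r|\Delta\Psi|\big)
\]
over a Whitney covering of $\R^3\setminus E$. This gives $\int_{\R^3\setminus E}|\nabla\Psi|\le Cm$.

It remains to see that the distribution $\nabla\Psi$ has no part on $E$. Let $\eta_t:=\min(1,(d/t-1)^+)$. As $t\to0$ we have $\eta_t\Psi\to\Psi$ in $L^1$, while $\int|\Psi\nabla\eta_t|\le2\int_{\{d\le2t\}}|\Psi|/d\to0$ by \eqref{eq:Psi}. Hence $\Psi\in W^{1,1}(\R^3)$, and $\bb g:=\bb g_1-\nabla\Psi$ has the required properties.
\end{proof}

\begin{corollary}\label{cor:assouad}
Let $F\subset S$ be a set of corkscrew points with $\dim_AF<2$. Then $F$ is covered by countably many admissible sets. If $F$ is also Borel and purely $1$-unrectifiable, then $|\bnu|(F)=0$ for every silent $\bnu$.
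\end{corollary}

\begin{proof}
The set $S_k$ of points of $S$ satisfying \eqref{eq:cork} with $c=1/k$ is closed. So the sets $\overline F\cap S_k$ are admissible or empty, and they cover $F$. By Theorem \ref{thm:assouad}, $\bnu$ agrees with a solenoid on each of them. Now apply \eqref{eq:smirnov}.
\end{proof}

\section{Silent measures on sets of finite length}\label{sec:length}

A set of finite length can have Assouad dimension $2$, and a different argument is needed. It uses the following complex phases, which will serve again in Section \ref{sec:counter}.

Let $\varphi_0$ be a smooth real function on $\Sigma$ near a point $x_0$, whose tangential gradient does not vanish at $x_0$. Write this gradient as $\alpha\bs\tau$, with $\alpha>0$ and $|\bs\tau|=1$. Near $x_0$, let $\Pi$ be the nearest point projection onto $\Sigma$ and $t$ the signed distance to $\Sigma$, positive inside $S$. Put $\varphi:=\varphi_0\circ\Pi+i\,t\,\alpha\circ\Pi$. If $U$ is a small ball centered at $x_0$, then $\varphi$ is smooth near $\overline U$ and
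\begin{equation}\label{eq:phase}
\nabla\varphi=\alpha(\bs\tau-i\bb n)\ \text{ on }\Sigma\cap U,\qquad
\operatorname{Im}\varphi\ge t/C\ \text{ and }\ |\nabla\varphi\cdot\nabla\varphi|\le Ct\ \text{ on }S\cap U.
\end{equation}
The last bound holds because $\nabla\varphi\cdot\nabla\varphi$ vanishes on $\Sigma$. The next lemma adapts the classical proof of the F.~and M.~Riesz theorem by peak functions.

\begin{lemma}\label{lem:peak}
Let $\bnu$ be silent and $P\subset\R$ be a compact Lebesgue null set. Then the scalar measures $\bs\tau\cdot\bnu$ and $\bb n\cdot\bnu$ restrict to zero on $Z:=\{x\in\Sigma\cap U:\varphi_0(x)\in P\}$.
\end{lemma}

\begin{proof}
By a theorem of Fatou \cite[Chapter 6]{Hof}, there is a function $q$, uniformly continuous on the closed upper half-plane and holomorphic inside, with $q=1$ on $P$ and $|q|<1$ elsewhere. Put $f_k(z):=q(z+i\varepsilon_k)^k$, where $\varepsilon_k>0$ is so small that $|f_k-q^k|\le1/k$. Then $|f_k|\le1$ and $f_k\to\chi_P$ pointwise on the closed half-plane. As $P$ is null, $F_k(z):=\int_0^zf_k$ tends to $0$ there, and $|F_k(z)|\le|z|$. In the open half-plane, $f_k'\to0$ and $|f_k'(z)|\le1/\operatorname{Im}z$.

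For $\zeta\in C_c^\infty(U)$, the function $u_k:=\zeta\,F_k(\varphi)$ is smooth near $S$, and
\[
\Delta u_k=\zeta f_k'(\varphi)\,\nabla\varphi\cdot\nabla\varphi+f_k(\varphi)\,(\zeta\Delta\varphi+2\nabla\zeta\cdot\nabla\varphi)+F_k(\varphi)\Delta\zeta.
\]
By \eqref{eq:phase}, $\Delta u_k$ is uniformly bounded on $S$ and tends to $0$ almost everywhere there. Also, $\nabla u_k\to\zeta\chi_Z\nabla\varphi$ boundedly at every point of $S$. Dominated convergence in \eqref{eq:green} gives $\int_Z\zeta\alpha\,(\bs\tau-i\bb n)\cdot d\bnu=0$. Since $\zeta$ is arbitrary, the lemma follows on taking real and imaginary parts.
\end{proof}

\begin{prop}\label{prop:proj}
Let $E\subset\Sigma$ be a Borel set such that $\{\theta\cdot x:x\in E\}$ is Lebesgue null for a dense set of unit vectors $\theta$. Then $|\bnu|(E)=0$ for every silent $\bnu$. This applies when $E$ is purely $1$-unrectifiable and $\HH^1(E)<\infty$.
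\end{prop}

\begin{proof}
We may assume that $E$ is compact. Let $x_0\in E$, let $\theta\ne\pm\bb n(x_0)$ be one of the given directions, and take $\varphi_0(x)=\theta\cdot x$. At each point $\theta$ is a linear combination of $\bs\tau$ and $\bb n$. So, by Lemma \ref{lem:peak}, $\theta\cdot\bnu\res E$ vanishes near $x_0$. Using three independent directions, we find that $\bnu\res E$ vanishes near $x_0$. The last assertion is the Besicovitch--Federer theorem \cite[Theorem 18.1]{Mat}: such a set has null projection on almost every line.
\end{proof}

\begin{theorem}\label{thm:structure}
Let $S$ be piecewise smooth, $E\subset\partial S$ be small and $\bnu\in\M(S)^3$ be silent. There is $\bb g\in L^1(\R^3)^3$ such that $\bnu\res E+\bb g$ is a solenoid. In particular, $|\bnu|(E)=0$ if $E$ is purely $1$-unrectifiable.
\end{theorem}

\begin{proof}
A Borel subset of $\partial S$ of finite length is the union of a set covered by countably many compact $C^1$ arcs and a purely $1$-unrectifiable Borel set \cite[Chapter 15]{Mat}. The part of the latter in $\Sigma$ is $|\bnu|$-null by Proposition \ref{prop:proj}. The arcs have Assouad dimension less than $2$, and $\partial S\setminus\Sigma$ is a countable union of sets with this property. By Corollary \ref{cor:assouad}, $E$ is thus, up to a $|\bnu|$-null set, a disjoint countable union of Borel sets $F_j$, each contained in an admissible set.

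By Theorem \ref{thm:assouad}, $\bnu\res F_j$ is the restriction of a solenoid to $F_j$. Lemma \ref{lem:restrict} provides $\bb g_j$ with $\dv(\bnu\res F_j+\bb g_j)=0$ and $\|\bb g_j\|_{L^1}\le4|\bnu|(F_j)$. Take $\bb g=\sum_j\bb g_j$. As $E$ has zero volume, the last assertion follows from \eqref{eq:smirnov}.
\end{proof}

\section{Silent measures concentrating on purely 1-unrectifiable sets}\label{sec:counter}

In this section $S$ is a sample with $\Sigma\neq\emptyset$, and $\omega$ is a gauge with $\omega(r)/r\to0$ as $r\to0$.

The construction borrows from Riesz products, from lamination and from Besicovitch's Venetian blinds. We modulate a tangential field $L$ times, on finer and finer stripes. A normal component of relative size $\eta$ allows us to tilt the field by an angle of order $\eta$ each time, with almost no effect outside $S$. The tilts cost a mass of order $L\eta^2$, whereas they prevent curves from following the field as soon as $L\eta$ is large. We shall take $\eta=L^{-2/3}$.

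\subsection{Nearly silent oscillations}
Choose isothermal coordinates on a piece of $\Sigma$, that is, a smooth conformal embedding $G$ of an open disc $D\subset\R^2$ into $\Sigma$. After shrinking and rescaling, its conformal factor $\kappa$ takes values in $[1/2,1]$. To a measure $(\bb m,f)$ with values in $\R^2\times\R$ and compact support in $D$, we associate the magnetization and the number
\[
J(\bb m,f):=G_\#\big(DG\,\bb m+\kappa f\,\bb n\circ G\big),\qquad [(\bb m,f)]:=M_S(J(\bb m,f)),
\]
where $G_\#$ denotes push-forward. By Lemma \ref{lem:dual}, $[\,\cdot\,]$ is a seminorm bounded by the $TV$-norm. It is weak-$*$ lower semicontinuous on measures supported in a fixed compact set. Note that
\begin{equation}\label{eq:pull}
\int\nabla h\cdot dJ(\bb m,0)=\int\nabla(h\circ G)\cdot d\bb m.
\end{equation}
Below, a \emph{polygon} is a compact convex polygon in $D$ with nonempty interior.

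\begin{lemma}\label{lem:osc}
Let $P$ be a polygon and $\xi,\xi'$ an orthonormal basis of $\R^2$.
\begin{enumerate}
\item If $q$ is a bounded $2\pi$-periodic function with mean zero and $\lambda>0$, then
\[
\Big|\int_Pq(\lambda y\cdot\xi)\,dy\Big|+\big[\chi_P\,q(\lambda y\cdot\xi)\,(\xi',0)\big]\le\frac{C_P}\lambda\int_0^{2\pi}|q|.
\]
\item $\big[\chi_P\,\big(\sin(\lambda y\cdot\xi)\,\xi,\ \cos(\lambda y\cdot\xi)\big)\big]\to0$ as $\lambda\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h\in\Har(S)$ with $|\nabla h|\le1$ on $S$.

(a) Use \eqref{eq:pull} and integrate first along the chords $P\cap\{y\cdot\xi=r\}$. Both integrals to be estimated take the form $\int q(\lambda r)V(r)\,dr$. Here $V(r)$ is the length of the chord, or the increment along it of the $1$-Lipschitz function $h\circ G$. In both cases $V$ has compact support and variation bounded in terms of $P$. Integrating by parts against a periodic primitive of $q$ gives the result.

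(b) Since $[\,\cdot\,]$ is bounded by the $L^1$-norm, we may replace $\chi_P$ by a smooth function, and then by one with small support. Use the phase $\varphi$ of Section \ref{sec:length} with $\varphi_0=\xi\cdot G^{-1}$. As $G$ is conformal, $\bs\tau\circ G=DG\,\xi/\kappa$. The integral of $\nabla h$ against our magnetization is therefore the real part of
\[
I:=\int_\Sigma g\,(\bb n-i\bs\tau)\cdot\nabla h\,d\HH^2,\qquad g:=\zeta e^{i\lambda\varphi},
\]
with a real $\zeta\in C^\infty_c(U)$ independent of $h$ and $\lambda$. Extend $\bb c:=i\,\bs\tau\times\bb n$ smoothly to $U$. On $\Sigma$ we have $\bb c\times\bb n=-i\bs\tau$ and $\nabla\varphi\times\bb c=\nabla\varphi$. By the first identity, $I$ is the flux of $\bb V:=g\,(\nabla h+\nabla h\times\bb c)$ through $\Sigma$. Since $h$ is harmonic,
\[
\dv\bb V=\nabla h\cdot\big(\nabla g-\nabla g\times\bb c-g\,\nabla\times\bb c\big).
\]
By the second identity and \eqref{eq:phase}, $|\dv\bb V|\le C(1+\lambda t)e^{-\lambda t/C}$ on $S\cap U$. The divergence theorem gives $|I|\le C/\lambda$, uniformly in $h$.
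\end{proof}

\subsection{A Markov chain}
Let $L\ge3$ be an integer, and put
\[
\eta:=L^{-2/3},\quad \Theta:=\{2\pi j/L:0\le j<L\},\quad p(\theta):=1+\tfrac12\cos\theta,\quad\langle s\rangle:=\sqrt{1+\min(s^2,1)}.
\]
To each finite word $w$ in the alphabet $\Theta$ we attach a state $(N_w,s_w,Z_w,Y_w)$. The first two entries will be the size and slope of a field, and the last two will serve to test curves. The empty word has state $(1,0,0,0)$. If $w$ has state $(N,s,Z,Y)$, then the word $w\theta$ has state
\begin{equation}\label{eq:chain}
\begin{aligned}
N'&=p(\theta)N,& s'&=s+\eta\langle s\rangle\frac{\sin\theta}{2p(\theta)},\\
Z'&=Z+\tfrac1{100}(1-Z^2)(\sin\theta-Z\cos\theta),\qquad& Y'&=Y+Z'(s'-s).
\end{aligned}
\end{equation}
As $|\sin\theta|/(2+\cos\theta)\le1/\sqrt3$, we have $|s'-s|\le\eta$. Given $\varepsilon>0$, call a word \emph{good} if it and each of its prefixes satisfy
\[
|s|\le\varepsilon\qquad\text{and}\qquad Y\ge\frac{k\eta}{1000}-1,
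\]
where $k$ is the length of the prefix.

\begin{lemma}\label{lem:chain}
We have $|Z_w|<1$ for all $w$. For $0\le k\le L$,
\[
1-(\varepsilon^{-2}+4)L^{-1/3}\le\sum_{w\text{ good of length }k}N_wL^{-k}\le1.
\]
\end{lemma}

\begin{proof}
Suppose $|Z|<1$ and put $\beta:=(\sin\theta-Z\cos\theta)/100$, so that $\beta^2\le2\cdot10^{-4}$. Then
\[
1-Z'^2=(1-Z^2)(1-x),\qquad x:=2Z\beta+(1-Z^2)\beta^2,\qquad|x|\le3/100.
\]
This gives the first assertion by induction.

Now draw the letters independently, $\theta$ having probability $p(\theta)/L$. A word $w$ of length $k$ then has probability $N_wL^{-k}$. Let $\mathbb E$ be the expectation over one new letter. The unweighted means over $\Theta$ of $\sin$, $\cos$ and $\sin\cos$ are $0$, and those of $\sin^2$ and $\cos^2$ are $1/2$. Hence
\[
\mathbb E(s'-s)=0,\qquad\mathbb E\beta=-\frac{Z}{400},\qquad\mathbb E(Y'-Y)=\eta\langle s\rangle\frac{1-Z^2}{400}.
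\]
Since $\log(1-x)\ge-x-x^2$, we also have $\mathbb E\log(1-x)\ge Z^2/200-11\cdot10^{-4}$. Therefore $V:=Y+\frac\eta2\log(1-Z^2)$ satisfies
\[
V\le Y,\qquad|V'-V|\le2\eta,\qquad\mathbb E(V'-V)\ge\eta\Big(\frac1{400}-\frac{11}{20000}\Big)\ge\frac\eta{1000}.
\]
After $k$ letters, $V$ is thus at least $k\eta/1000$ plus a martingale, which starts at $0$ and has variance at most $4L\eta^2$ at time $L$. The martingale $s$ has variance at most $L\eta^2$ at that time. As $L\eta^2=L^{-1/3}$, Kolmogorov's maximal inequality concludes the proof.
\end{proof}

\subsection{The construction}
A \emph{step field} is an $\R^2$-valued function that is a nonzero constant on each of finitely many polygons with disjoint interiors, and is zero elsewhere. Values on the edges play no role.

\begin{lemma}\label{lem:block}
Let $0<\varepsilon\le1/4$, let $R\subset D$ be a closed square of side $\ell$, and let $e\in\R^2$ be a unit vector. There is a step field $\bb m$ with support $K\subset R$ such that:
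\begin{enumerate}
\item for an absolute constant $C$,
\[
\|\bb m\|_{L^1}\le(1+C\varepsilon)\ell^2,\qquad\Big|\int\bb m-\ell^2e\Big|\le C\varepsilon\ell^2,\qquad[(\bb m-\chi_Re,0)]\le C\varepsilon\ell^2;
\]
\item $K$ is covered by finitely many sets $B_i$ with $\diam B_i\le\varepsilon$ and $\sum_i\omega(\diam B_i)\le\varepsilon\ell^2$;
\item $\HH^1(K\cap\Gamma)\le\varepsilon\ell$ whenever $\Gamma$ is the graph of a $2$-Lipschitz function over the line $\R e$, or over the line orthogonal to it.
\end{enumerate}
\end{lemma}

\begin{proof}
Rotate the coordinates so that $e=(1,0)$. Fix $L$ so large that
\[
\eta\le\varepsilon,\qquad(\varepsilon^{-2}+4)L^{-1/3}\le\varepsilon,\qquad25000\,L^{-1/3}\le\varepsilon.
\]
For a good word $w$, let $\xi_w$ be the unit vector $(-s_w,1)/\langle s_w\rangle$.

\emph{Step 1: subdivision.} We build finite families $\PP_0,\dots,\PP_L$ of polygons. The members of $\PP_k$ have disjoint interiors and are labelled by good words of length $k$. The family $\PP_0$ consists of $R$ with the empty label. Given $P\in\PP_k$ with label $w$, choose a polygon $P'$ in the interior of $P$, and a smooth function $\zeta_P$ with values in $[0,1]$, supported in the interior of $P$ and equal to $1$ on $P'$. Then choose $\lambda>0$, and define $\theta_P(y)\in\Theta$ by
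\[
\lambda y\cdot\xi_w\in[\theta_P(y),\theta_P(y)+2\pi/L)+2\pi\mathbb Z.
\]
Cut $P'$ into the strips on which $\theta_P$ is constant, and give each strip the label $w\theta_P$. The closed strips with good labels, as $P$ ranges over $\PP_k$, form $\PP_{k+1}$.

At each stage we first take the $P\setminus P'$ of small area, and then $\lambda$ large. Let $n_k$ be the sum over $P\in\PP_k$ of $N_w$ times the area of $P$. The area labelled by a good word $w\theta$ can be made as close as we wish to $1/L$ times the area labelled by $w$. By Lemma \ref{lem:chain} we can therefore ensure that
\begin{equation}\label{eq:nk}
n_0=\ell^2,\qquad(1-2\varepsilon)\ell^2\le n_k\le(1+\varepsilon)\ell^2\quad(1\le k\le L).
\end{equation}
Steps 2 and 3 each add one lower bound on $\lambda$ at each stage.

\emph{Step 2: the exterior field.} Put $\bb W_w:=N_w(1,s_w,\eta)$. Let $\bb W^k$ equal $\bb W_w$ on the polygons of $\PP_k$ with label $w$, and $0$ elsewhere. Let $w$ be good, and drop it from the subscripts on the right below. From \eqref{eq:chain} and the identity $(0,\langle s\rangle)=\xi+s(1,s)/\langle s\rangle$, we get
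\begin{equation}\label{eq:incr}
\bb W_{w\theta}-\bb W_w=\frac N2\Big(\cos\theta+\frac{\eta s}{\langle s\rangle}\sin\theta\Big)(1,s,0)+\frac{\eta N}2(\sin\theta\;\xi,\ \cos\theta).
\end{equation}
Substitute $\theta=\theta_P(y)$ and restrict to $P'$. By Lemma \ref{lem:osc}(a), the seminorm of the first term tends to $0$ as $\lambda\to\infty$. In the second term, replacing $\theta_P(y)$ by $\lambda y\cdot\xi$ causes a pointwise error of at most $\pi\eta N/L$, and then Lemma \ref{lem:osc}(b) applies.

Apart from these increments, $\bb W^{k+1}$ differs from $\bb W^k$ by the removal of the sets $P\setminus P'$ and of the strips whose label is not good. On these $|\bb W|\le2N$. The integral of $N$ over them is $n_k-n_{k+1}+o(1)$ as $\lambda\to\infty$, because $p-1$ has mean zero on $\Theta$. So, for large $\lambda$,
\[
[\bb W^{k+1}-\bb W^k]\le\pi\eta n_k/L+2(n_k-n_{k+1})+\varepsilon\ell^2/L.
\]
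We sum over $k$ and use \eqref{eq:nk}. The third components of $\bb W^0$ and $\bb W^L$ have $L^1$-norms $\eta n_0$ and $\eta n_L$. Hence the field $\bb m^L$ formed by the first two components of $\bb W^L$ satisfies
\begin{equation}\label{eq:mL}
[(\bb m^L-\chi_Re,0)]\le C\varepsilon\ell^2.
\end{equation}

\emph{Step 3: graphs over $\R e$.} Put $\bb X_w:=(Y_w-s_wZ_w,\,Z_w)$. The definition of $Y'$ in \eqref{eq:chain} gives
\begin{equation}\label{eq:X}
\bb X_{w\theta}-\bb X_w=(Z_{w\theta}-Z_w)(-s_w,1).
\end{equation}
For good $w$ this vector is parallel to $\xi_w$, and its unweighted mean over $\theta\in\Theta$ is zero. Define, at every point $y\in\R^2$,
\[
\bb X(y):=\sum_{k=0}^{L-1}\ \sum_{P\in\PP_k}\zeta_P(y)\big(\bb X_{w\theta_P(y)}-\bb X_w\big),
\]
where $w$ is the label of $P$. At each point the sum telescopes. If $y$ is interior to a polygon of $\PP_L$ with label $w$, then $\bb X(y)=\bb X_w$. At any point, $\bb X(y)$ is a convex combination of $\bb X_w$ and $\bb X_{w\theta}$, for some good word $w$ and some letter $\theta$.

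Let $\gamma(r)=(r,g(r))$ with $g$ a $2$-Lipschitz function. Let $I$ be the projection of $R$ on the first axis; its length is at most $2\ell$. For every word, $\bb X_w\cdot\gamma'=Y_w+(g'-s_w)Z_w$. Good words and their extensions by one letter have $Y\ge-2$ and $|s|\le1$. Consequently, almost everywhere on $I$,
\begin{equation}\label{eq:lower}
\bb X(\gamma)\cdot\gamma'+5\ge\frac{L^{1/3}}{1000}\,\chi_O(\gamma),
\end{equation}
where $O$ is the union of the interiors of the polygons of $\PP_L$.

On the other hand, by \eqref{eq:X} each term of $\bb X$ has the form $\zeta_P\,T'(\lambda y\cdot\xi_w)\,\xi_w$, with $T$ periodic and piecewise affine. Its integral along $\gamma$ is
\[
\frac1\lambda\int_I\zeta_P(\gamma)\,\frac{d}{dr}T(\lambda\gamma\cdot\xi_w)\,dr=-\frac1\lambda\int_I(\zeta_P\circ\gamma)'\;T(\lambda\gamma\cdot\xi_w)\,dr.
\]
The chain rule is valid here because $(\gamma\cdot\xi_w)'=0$ almost everywhere on each level set of $\gamma\cdot\xi_w$. The right side is $O(1/\lambda)$, uniformly in $g$. Taking $\lambda$ large at each stage, we get $\int_I\bb X(\gamma)\cdot\gamma'\le\ell$ for all $g$ at once. Integrating \eqref{eq:lower}, we see that the graph $\Gamma$ of $g$ satisfies
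\begin{equation}\label{eq:width}
\HH^1(\Gamma\cap O)\le\sqrt5\cdot11\ell\cdot1000\,L^{-1/3}\le\varepsilon\ell.
\end{equation}

\emph{Step 4: thinning.} For $0<\delta<1$, let $q_\delta$ be the $2\pi$-periodic function equal to $1/\delta$ on $[0,2\pi\delta]$ and to $0$ on $(2\pi\delta,2\pi)$. For each $P\in\PP_L$, with label $w$, choose a polygon $P'$ in its interior, and put
\[
\bb m(y):=\sum_{P\in\PP_L}\chi_{P'}(y)\,q_\delta(\lambda y\cdot\xi_w)\,N_w\,(1,s_w).
\]
The function $q_\delta-1$ has mean zero, and its $L^1$-norm over a period is at most $4\pi$. By Lemma \ref{lem:osc}(a) we can fix the $P'$, and then $\lambda$, so that for \emph{every} $\delta$ we have $[(\bb m-\bb m^L,0)]\le\varepsilon\ell^2$ and $|\int m_1-n_L|\le\varepsilon\ell^2$. Together with \eqref{eq:nk}, \eqref{eq:mL} and $|m_2|\le\varepsilon m_1$, this proves (a).

The support $K$ of $\bb m$ lies in $O$. It also lies in a bounded number of strips of width $O(\delta)$ and slope at most $1/4$ in absolute value. So it is covered by $O(1/\delta)$ sets of diameter $\delta$, and (b) holds for small $\delta$ because $\omega(\delta)/\delta\to0$. A $2$-Lipschitz graph over the second axis meets each strip in a set of length $O(\delta)$, uniformly in the graph. This gives (c) for such graphs when $\delta$ is small, and \eqref{eq:width} gives it for the others.
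\end{proof}

\begin{theorem}\label{thm:counter}
Let $S$ be a sample with $\Sigma\ne\emptyset$, let $\omega$ be a gauge with $\omega(r)/r\to0$ as $r\to0$, and let $\varepsilon>0$. There are a compact purely $1$-unrectifiable set $E\subset\Sigma$ with $\HH^\omega(E)=0$, and a tangential magnetization $\bmu$ supported on $E$, such that
\[
\|\bmu\|_{TV}=1,\qquad M_S(\bmu)<\varepsilon.
\]
\end{theorem}

\begin{proof}
Let $K_0\subset D$ be a closed square, and let $\bb m_0$ be the gradient, rotated by $\pi/2$, of a pyramid function with base $K_0$. This is a divergence-free step field, so $[(\bb m_0,0)]=0$ by \eqref{eq:pull}. After multiplying it by a constant, we can fix a continuous field $\bb a$ on $K_0$ with $|\bb a|\le1$ and $\int\bb a\cdot\bb m_0=2$.

Let $0<\varepsilon_0\le1/4$ and $\varepsilon_j:=2^{-j}\varepsilon_0$. Suppose that a step field $\bb m_j$ with support $K_j\subset K_0$ has been built. Take a square grid of mesh $\ell_j\le1$, and keep the squares contained in one of the polygons of $\bb m_j$. Choose the mesh so fine that these squares carry all but $\varepsilon_j$ of the $L^1$-norm of $\bb m_j$, and that $\bb a$ oscillates by at most $\varepsilon_j$ on each. On such a square, $\bb m_j=be$ with $b>0$ and $|e|=1$. Replace it by $b$ times the field of Lemma \ref{lem:block}, with parameter $\varepsilon_j$. This defines a step field $\bb m_{j+1}$ with support $K_{j+1}\subset K_j$.

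By Lemma \ref{lem:block}(a), the norms $\|\bb m_j\|_{L^1}$ are bounded independently of $j$ and $\varepsilon_0$, and
\[
[(\bb m_{j+1}-\bb m_j,0)]+\Big|\int\bb a\cdot(\bb m_{j+1}-\bb m_j)\Big|\le C\varepsilon_j
\]
with $C$ independent of $j$ and $\varepsilon_0$. Let $\bb m$ be a weak-$*$ limit point of $(\bb m_j)$. It is supported on $K:=\bigcap_jK_j$, and satisfies $[(\bb m,0)]\le2C\varepsilon_0$ and $\|\bb m\|_{TV}\ge2-2C\varepsilon_0$. Lemma \ref{lem:block}(b) shows that $\HH^\omega(K)=0$.

Let $\Gamma$ be a compact $C^1$ arc whose tangent stays within an angle $1/10$ of a fixed direction. In any orthonormal frame, $\Gamma$ is contained in a $2$-Lipschitz graph over one of the two axes. It meets at most $C_\Gamma/\ell_j$ squares of the $j$-th grid. By Lemma \ref{lem:block}(c), $\HH^1(\Gamma\cap K_{j+1})\le C_\Gamma\varepsilon_j$, whence $\HH^1(\Gamma\cap K)=0$. Every compact $C^1$ arc is a finite union of such arcs, so $K$ is purely $1$-unrectifiable.

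The map $G$ is $1$-Lipschitz, and bi-Lipschitz on $K_0$. Thus $E:=G(K)$ is purely $1$-unrectifiable and $\HH^\omega(E)=0$. Finally $\|J(\bb m,0)\|_{TV}\ge\frac12\|\bb m\|_{TV}$. Take $\varepsilon_0$ small and let $\bmu$ be $J(\bb m,0)$ divided by its norm.
\end{proof}

\begin{rmk}
By Lemma \ref{lem:dual}, there is then a silent measure on $\partial S$ with mass more than $1-\varepsilon$ on $E$ and less than $\varepsilon$ off $E$. If $\omega(r)=r/\log(1/r)$ near $0$, the set $E$ has Hausdorff dimension at most $1$, and exactly $1$ by Proposition \ref{prop:proj}. So Assouad dimension cannot be replaced by Hausdorff dimension in Theorem \ref{thm:assouad}. Moreover, by \eqref{eq:smirnov}, a silent measure on the sphere need not be the sum of a solenoid and a measure absolutely continuous with respect to area.
\end{rmk}

\section{Applications to the recovery of magnetizations}\label{sec:appl}

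\subsection{Strictly $TV$-minimal magnetizations}
On a planar sample, every magnetization carried by a line segment is strictly $TV$-minimal \cite[Corollary 5.4]{BVH}. On a smooth closed surface the situation is the opposite.

\begin{prop}\label{prop:nec}
If a Borel set $E\subset\Sigma$ is not purely $1$-unrectifiable, then it carries a magnetization that is not $TV$-minimal.
\end{prop}

\begin{proof}
Working in a chart, we find an embedded $C^1$ arc $\gamma$ in $\Sigma$, parametrized by arclength, such that $0$ is a density point of $T:=\gamma^{-1}(E)$. Choose coordinates with $\gamma(0)=0$, $\gamma'(0)=e_1$ and $\bb n(0)=-e_3$. Let $\bmu_r$ be the push-forward by $\gamma$ of $\operatorname{sign}(t)\gamma'(t)\chi_{T\cap[-r,r]}(t)\,dt$. It is carried by $E$ and has norm $2r+o(r)$.

Suppose that every $\bmu_r$ is $TV$-minimal. Lemma \ref{lem:dual} then gives $h_r\in\Har(S)$, with $|\nabla h_r|\le1$ on $S$ and $h_r(0)=0$, such that
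\[
h_r(\gamma(r))+h_r(\gamma(-r))=\int\nabla h_r\cdot d\bmu_r+o(r)=2r+o(r).
\]
As $r\to0$, the sets $S/r$ converge smoothly on bounded sets to $\{x_3\ge0\}$. On bounded parts of $S/r$, the functions $h_r(rx)/r$ are $(1+o(1))$-Lipschitz. A subsequence therefore converges to a $1$-Lipschitz function $h$ on $\{x_3\ge0\}$, harmonic inside, with $h(0)=0$ and $h(e_1)+h(-e_1)=2$. Thus $h(\pm e_1)=1$, and
\[
h(x)\ge\max_\pm\,(1-|x\mp e_1|)\ge|x_1|-|x|^2/2.
\]
Let $h_0$ be a limit point of $h(rx)/r$ as $r\to0$. It is continuous on $\{x_3\ge0\}$ and harmonic inside, and $h_0\ge|x_1|$. A nonnegative harmonic function dominates the Poisson integral of its boundary values. But the Poisson integral of $|x_1|$ is infinite, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be a smooth sample and $E\subset S$ be small. The following are equivalent:
\begin{enumerate}
\item every magnetization carried by $E$ is strictly $TV$-minimal;
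\item $E$ is contained in $\partial S$ and is purely $1$-unrectifiable;
\item $|\bnu|(E)=0$ for every silent $\bnu\in\M(S)^3$.
\end{enumerate}
If $S$ is only piecewise smooth, {\rm(b)} still implies {\rm(a)} and {\rm(c)}. If $S$ is an arbitrary sample, {\rm(a)} and {\rm(c)} hold whenever $E$ is a countable union of purely $1$-unrectifiable Borel sets of corkscrew points, each of Assouad dimension less than $2$.
\end{theorem}

\begin{proof}
If (c) holds, then $\|\bmu+\bnu\|_{TV}=\|\bmu\|_{TV}+\|\bnu\|_{TV}$ for $\bmu$ carried by $E$ and $\bnu$ silent. So (c) implies (a) on any sample. Theorem \ref{thm:structure} shows that (b) implies (c) on piecewise smooth samples, and Corollary \ref{cor:assouad} gives the last assertion. Finally, assume (a) with $S$ smooth. By Lemma \ref{lem:dual} a strictly $TV$-minimal magnetization is supported on $\partial S$, so $E\subset\partial S$. Proposition \ref{prop:nec} then yields (b).
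\end{proof}

For $E\subset\partial S$, the same proof shows that the equivalence persists when all magnetizations are required to live on the closed surface $\partial S$.

Property (c) also yields an interpolation theorem of Rudin--Carleson type, by the duality argument behind Bishop's theorem \cite{Bis}. By Theorem \ref{thm:counter} and Lemma \ref{lem:dual}, it fails for some purely $1$-unrectifiable compact sets.

\begin{corollary}
Let $E$ be a compact set with property {\rm(c)}, for instance a small purely $1$-unrectifiable compact subset of the boundary of a piecewise smooth sample. Let $w$ be a positive continuous function on $S$, and let $\bb f\in C(E)^3$ satisfy $|\bb f|<w$ on $E$. Then there is a uniform limit $\bb X$ on $S$ of gradients of functions in $\Har(S)$, such that $\bb X=\bb f$ on $E$ and $|\bb X|<w$ on $S$.
\end{corollary}

\begin{proof}
Give $C(S)^3$ and $C(E)^3$ the norms $\sup|\bb X|/w$. Let $\mathcal A$ be the closure in $C(S)^3$ of the harmonic gradients. Its dual is $\M(S)^3$ modulo silent measures. By (c), the class of $\bmu\in\M(E)^3$ has norm $\int w\,d|\bmu|$. So the restriction map $\mathcal A\to C(E)^3$ has an isometric adjoint, and hence maps the open unit ball onto the open unit ball \cite[Theorem 4.13]{Rud}.
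\end{proof}

\subsection{The regularized problem}
From now on $A$ is $S$-sufficient; see \cite[Lemma 2.3]{BVHNS} for conditions ensuring this. By \eqref{eq:Phi}, each element in the range of $A^*$ is the restriction to $S$ of a gradient $\nabla\psi$, where $\psi$ is harmonic off $Q$ and $\nabla\psi\to0$ at infinity. Extremal Problem 2 has a solution, and by \cite[Proposition 3.6]{BP} each solution $\bmu$ satisfies
\begin{equation}\label{eq:opt}
\bmu=\bb X\,|\bmu|\quad\text{and}\quad|\bb X|\le1\text{ on }S,\qquad\text{where }\bb X:=\tfrac2\lambda A^*(f-A\bmu).
\end{equation}

\begin{theorem}\label{thm:unique}
Let $S$ be a smooth sample with connected interior, and let $\R^3\setminus Q$ be connected. Assume that $S$ is convex, or that $\partial S$ is not a real analytic surface. Then Extremal Problem 2 has exactly one solution for every $f$ and every $\lambda>0$, and this solution is supported on $\partial S$.
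\end{theorem}

\begin{proof}
Let $\bmu_1,\bmu_2$ be solutions. The squared $L^2$-norm is strictly convex, so $A\bmu_1=A\bmu_2$. Hence they share the field $\bb X=\nabla\psi$ in \eqref{eq:opt}, and both are supported on $K:=\{x\in S:|\bb X(x)|=1\}$. Their difference is the silent measure $\bnu=\bb X\sigma$, where $\sigma:=|\bmu_1|-|\bmu_2|$.

We have $\Delta|\bb X|^2=2|D^2\psi|^2$. If $K$ contained an interior point of $S$, the maximum principle would make $\bb X$ a constant unit vector in $S$, and then in $\R^3\setminus Q$. This is impossible since $\bb X\to0$ at infinity. So $K\subset\partial S$.

Suppose first that $K\ne\partial S$. Then $K$ is slender, and we use the idea of \cite{BVH,BHV} that a gradient flow cannot be recurrent. As $\R^3\setminus K$ is connected, $\Phi(\bnu)$ vanishes off $K$, and so $\dv\bnu=0$. Cut $\bb X$ off away from $S$ and let $T_s$ be its flow. For every test function $u$,
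\[
\frac d{ds}\int u\circ T_s\,d\sigma=\int\nabla(u\circ T_s)\cdot d\bnu=0.
\]
So the compact set $\supp\sigma\subset K$ is invariant under the flow. But $\psi$ increases at unit speed along a trajectory that stays in $K$. Hence $\sigma=0$.

Suppose next that $K=\partial S$. Hopf's lemma gives $\partial_{\bb n}|\bb X|^2>0$ on $\partial S$. Thus $\partial S$ is locally a regular level set of a real analytic function, and by assumption $S$ is convex. On $\partial S$ write $\bb X=\bb T+a\bb n$, with $\bb T$ tangent. Let $\mathrm{II}\ge0$ be the second fundamental form, $H$ its trace and $\operatorname{div}$ the surface divergence. Since $\psi$ is harmonic,
\[
\bb T\cdot\nabla a=D^2\psi(\bb T,\bb n)+\mathrm{II}(\bb T,\bb T),\qquad\operatorname{div}\bb T=-D^2\psi(\bb n,\bb n)-aH,
\]
and therefore
\begin{equation}\label{eq:pos}
\bb T\cdot\nabla a-a\operatorname{div}\bb T=\tfrac12\partial_{\bb n}|\bb X|^2+\mathrm{II}(\bb T,\bb T)+Ha^2>0.
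\end{equation}

Let $\Lambda$ be the Dirichlet-to-Neumann map of $S$. It is a nonnegative self-adjoint classical pseudodifferential operator with principal symbol $|\xi|$ \cite[Chapter 7, \S11]{Tay}. Apply \eqref{eq:green} to functions that are harmonic in $S$ and smooth up to the boundary, extended smoothly outside. We get $\int(\bb T\cdot\nabla u+a\Lambda u)\,d\sigma=0$ for all $u\in C^\infty(\partial S)$, that is,
\begin{equation}\label{eq:obl}
\Lambda(a\sigma)-\operatorname{div}(\sigma\bb T)=0.
\end{equation}
A classical pseudodifferential operator with principal symbol $p$ is subelliptic, hence hypoelliptic, if the Poisson bracket $\{\operatorname{Re}p,\operatorname{Im}p\}$ is positive wherever $p=0$ and $\xi\ne0$ \cite[Section 27.1]{Hor}. In \eqref{eq:obl}, $p=a|\xi|-i\,\bb T\cdot\xi$. Where $a=0$ the bracket equals $|\xi|\,\bb T\cdot\nabla a$, which is positive by \eqref{eq:pos}. So $\sigma$ has a smooth density. Multiplying \eqref{eq:obl} by $a\sigma$ and integrating by parts, we find
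\[
0\le\int_{\partial S}a\sigma\,\Lambda(a\sigma)\,d\HH^2=-\frac12\int_{\partial S}\sigma^2\,(\bb T\cdot\nabla a-a\operatorname{div}\bb T)\,d\HH^2.
\]
By \eqref{eq:pos}, $\sigma=0$ again.
\end{proof}

Strict $TV$-minimality leads to consistency in a standard way; compare \cite[Theorem 4.3]{BVHNS}.

\begin{corollary}\label{cor:cons}
Let $E$ satisfy one of the sufficient conditions for {\rm(a)} in Theorem \ref{thm:main}, and let $\bmu_0$ be carried by $E$. Let $\bmu_n$ solve Extremal Problem 2 with data $A\bmu_0+e_n$ and parameter $\lambda_n$, where $\lambda_n\to0$ and $\|e_n\|^2_{L^2(Q,\rho)}/\lambda_n\to0$. Then $\bmu_n\to\bmu_0$ and $|\bmu_n|\to|\bmu_0|$ weak-$*$.
\end{corollary}

\begin{proof}
Comparison with $\bmu_0$ gives $\limsup\|\bmu_n\|_{TV}\le\|\bmu_0\|_{TV}$ and $A\bmu_n\to A\bmu_0$. Each weak-$*$ limit point of $(\bmu_n)$ is thus equivalent to $\bmu_0$ and has no larger norm, so it equals $\bmu_0$. Each limit point of $(|\bmu_n|)$ dominates $|\bmu_0|$ and has no larger mass, so it equals $|\bmu_0|$.
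\end{proof}

\begin{exa}
Let $S$ be the closed unit ball, and measure the vertical component of the field on a square $Q$ in the plane $x_3=2$, with $\rho$ the area measure. Then $A$ is $S$-sufficient by \cite[Lemma 2.3]{BVHNS}, and Extremal Problem 2 always has a unique solution. In the zero noise limit, these solutions recover every summable family of dipoles on the sphere, even a dense one. They also recover every magnetization on a Koch snowflake curve carried to the sphere by stereographic projection. They fail to recover some magnetizations on any given arc of the equator, however short, and they fail for the purely $1$-unrectifiable magnetization of Theorem \ref{thm:counter}.
\end{exa}

\appendix
\section{}
We prove here the two auxiliary facts used in Sections \ref{sec:assouad} and \ref{sec:length}. The first is a weak form of the three balls inequality. The second is known in the theory of flat chains \cite[4.1.17--4.1.18]{Fed}.

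\begin{lemma}\label{lem:three}
For each $\varepsilon>0$ there is $C_\varepsilon$ such that every function $H$ harmonic in a ball $\B(x,3r)$ satisfies
\[
\int_{\B(x,2r)}|H|\le\varepsilon\int_{\B(x,3r)}|H|+C_\varepsilon\int_{\B(x,r)}|H|.
\]
\end{lemma}

\begin{proof}
We may take $x=0$ and $r=1$. If the claim fails, there are harmonic functions $H_k$ whose $L^1$-norms are $1$ on $\B(0,2)$, at most $1/\varepsilon$ on $\B(0,3)$ and at most $1/k$ on $\B(0,1)$. A subsequence converges locally uniformly in $\B(0,3)$. The limit is a nonzero harmonic function that vanishes on $\B(0,1)$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:restrict}
If $\bs\alpha$ is a solenoid and $F$ is a Borel set, there is $\bb g\in L^1(\R^3)^3$ with $\dv(\bs\alpha\res F+\bb g)=0$ and $\|\bb g\|_{L^1}\le4|\bs\alpha|(F)$.
\end{lemma}

\begin{proof}
Write $\chi_F=\sum_ju_j$ in $L^1(|\bs\alpha|)$, with $u_j\in C_c^\infty(\R^3)$ and $\sum_j\int|u_j|\,d|\bs\alpha|\le2|\bs\alpha|(F)$. The divergence of $\bs\beta_j:=u_j\bs\alpha$ is the finite measure $\nabla u_j\cdot\bs\alpha$. Let $\zeta_r$ be a smooth radial probability density supported in $\B(0,r)$, and put $\bb k_r:=\bb k-\bb k*\zeta_r$. Then $\dv\bb k_r=\delta_0-\zeta_r$, and $\|\bb k_r\|_{L^1}\le r$ by Newton's theorem. The integrable field
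\[
\bb g_j:=-\zeta_r*\bs\beta_j-\bb k_r*(\dv\bs\beta_j)
\]
satisfies $\dv(\bs\beta_j+\bb g_j)=0$, and $\|\bb g_j\|_{L^1}\le2\|\bs\beta_j\|_{TV}$ if $r=r_j$ is small. Take $\bb g=\sum_j\bb g_j$.
\end{proof}

\end{document}
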